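# The Kac Limit of a Non-Disordered Glassy Model with a Tunable Interaction Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the lattice model of Liers, Marinari, Pagacz, Ricci-Tersenghi and Schmitz, which minimizes spin-spin correlations in every window of size $R$, in the limit $R\to\infty$ and in any dimension. For convex or polyhedral windows, the ground state energy per spin tends to zero if and only if the window tiles space by translations. For the original chain it tends to zero, but no faster than $R^{-1/2}$, and the mean cost of a domain wall is $o(R)$. For cubic windows we determine the entropy at small energy density up to one logarithmic factor.

---

A liquid cooled without crystallizing ends up in a frozen amorphous state, although nothing in its Hamiltonian is random. The mean field theory of this phenomenon comes largely from disordered models, whose states are separated by extensive barriers [1]. To test that picture one needs models with no quenched disorder and with interactions of finite range.

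A classical deterministic model is that of Golay and Bernasconi [2], whose energy is the sum of the squared autocorrelations of a binary sequence. Golay's estimate puts its ground state (GS) energy near $0.041$ per spin, and replica calculations predict a glass transition [3]. Liers *et al.* [4] made the model local by summing this energy over sliding windows of size $R$. They computed exact GS for small systems and observed slow relaxation and aging at $R=5$. They left open the mathematical analysis, the Kac limit ($N\to\infty$, then $R\to\infty$) and dimensions $D>1$. The later work on their model that we know of uses finite instances to test exact solvers [5]. The interpolation method that controls the Kac limit of spin glasses [6] relies on disorder.

For a single window the picture changed recently. The best proven asymptotic merit factor was $6.34$ [7], until OpenAI showed the following [8, Theorem 1.1]. For every $\eta>0$ and all large $R$ there are signs $\omega_j$ with
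$$
\max_{|z|=1}\Big|\sum_{j=0}^{R-1}\omega_jz^j\Big|\le(1+\eta)\sqrt R .\tag{1}
$$
So the mean field GS energy per spin tends to zero. At finite range, however, all the overlapping windows must be optimized at once.

In this note we find exactly when this is possible for convex and polyhedral windows. We then study the low energy landscape and the low temperature thermodynamics. We use (1) only to produce states of low energy. The lower bounds on the energy and the upper bound on the number of states do not depend on it.

Let $K\subset\mathbb R^D$ be bounded, of volume one, with boundary of measure zero. Put $K_R=RK\cap\mathbb Z^D$ and $V=|K_R|\sim R^D$. For Ising spins define
$$
C_d(x)=\sum_{j,\;j+d\,\in\, x+K_R}\sigma_j\sigma_{j+d},\qquad
\varepsilon_x=\frac1{2V(V-1)}\sum_{d\ne0}C_d(x)^2 .
$$
The Hamiltonian $\mathcal H$ of a cubic box with $N$ sites is $N$ times the average of $\varepsilon_x$ over the windows inside the box. For $D=1$ and $K=[0,1)$ this is exactly Eq. (2) of [4], which we call the *chain*. For $D>1$, Ref. [4] groups pairs by their distance. We group them by their displacement $d$, which keeps the number of constraints proportional to the volume of the window.

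Write $\mathrm e(t)=\exp(2\pi it)$ and $F_x(\theta)=V^{-1/2}\sum_{j\in x+K_R}\sigma_j\,\mathrm e(j\cdot\theta)$. Parseval's identity gives
$$
\int_{\mathbb T^D}(|F_x|^2-1)^2\,d\theta=2(1-V^{-1})\,\varepsilon_x .\tag{2}
$$
Let $u_0(R)=\lim_{N\to\infty}\min\mathcal H/N$. As for any finite range interaction, $u_0(R)$ is the minimum of $\mathbb E\varepsilon_0$ over translation invariant laws. We call a minimizing law a stationary GS. We call $K$ *polyhedral* if it is a finite Boolean combination of half-spaces.

**Theorem 1.** *(a) If $K$ does not tile $\mathbb R^D$ by translations, then $\liminf_{R\to\infty}u_0(R)>0$. (b) If $K$ is polyhedral and tiles by translations, then $u_0(R)\to0$.*

A convex body that tiles by translations is a polytope [9], so the criterion is complete for convex bodies too. The energy vanishes for the chain, for the hypercube and for the regular hexagon. It stays positive for the triangle, and for the ball in every dimension $D\ge2$. Links between tiling and indicator windows have been studied for Gabor bases [10].

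The proof rests on a rigidity property: near a typical frequency, a window of low energy looks like a single pulse. For ultraflat polynomials in one variable, closely related facts are in Erdélyi's solution of Saffari's phase problem [11]. In the construction of [8], different blocks of spins receive disjoint sets of frequencies by design. The lemma shows that low energy forces this.

Let $\sigma$ be random with $|\sigma_j|=1$, its law depending on $R$, and let $\theta$ be independent and uniform on $\mathbb T^D$. For Riemann integrable $\chi$ of compact support, set
$$
\Phi_R(\chi)=R^{-D/2}\sum_j\chi(j/R)\,\sigma_j\,\mathrm e(j\cdot\theta).
$$

**Lemma.** *Along a subsequence of any sequence $R\to\infty$, the $\Phi_R(\chi)$ converge jointly in law to $\Phi(\chi)$, where $\Phi$ is linear on $L^2(\mathbb R^D)$ and $\mathbb E|\Phi(\chi)|^2\le\|\chi\|_2^2$. Suppose that $x/R\to t$ and $\mathbb E\varepsilon_x\to0$, and put $W=t+K$. Then there are a random phase $c_t$ and a random point $b_t$, uniform in $W$, such that for each $\chi\in L^2$*
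$$
\Phi(1_W\chi)=c_t\,\chi(b_t)\quad\text{almost surely.}\tag{3}
$$

*Proof.* By Parseval, $\mathbb E|\Phi_R(\chi)|^2\to\|\chi\|_2^2$. Tightness and a diagonal argument give joint convergence on the countable set of dyadic step functions with rational coefficients. By Fatou's lemma the limit is a contraction, so it extends to $L^2$. Approximation by step functions gives convergence for all Riemann integrable $\chi$.

Let $W\subset[-r,r]^D$. With multi-indices $k$ and monomials $y^k$, put
$$
f(z)=\sum_k\frac{(2\pi iz)^k}{k!}\,\Phi(1_Wy^k).
$$
Since $\mathbb E|\Phi(1_Wy^k)|\le r^{|k|}$, the sum $\sum_k(2r)^{-|k|}|\Phi(1_Wy^k)|$ is almost surely finite. So $f$ is entire and of exponential type.

For real $\xi$, the variable $f(\xi)=\Phi(1_W\,\mathrm e(\xi\cdot y))$ is the limit in law of $F_x(\theta+\xi/R)$. By (2) it has modulus one. By continuity, almost surely $|f|=1$ on all of $\mathbb R^D$. Hence $f(z)\overline{f(\bar z)}\equiv1$, and $f$ has no zeros. An entire function of exponential type without zeros is the exponential of an affine function. Thus $f(z)=c\,\mathrm e(b\cdot z)$, with $|c|=1$ and $b$ real. Comparing Taylor coefficients gives $\Phi(1_W\chi)=c\chi(b)$ for polynomials $\chi$.

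The contraction property now reads $\mathbb E|\chi(b)|^2\le\int_W|\chi|^2$. High powers of the coordinates show that $b\in[-r,r]^D$, and Weierstrass' theorem extends the inequality to continuous $\chi$. So the law of $b$ is dominated by Lebesgue measure on $W$. Both have mass one, so they are equal. Finally, (3) extends from polynomials by density. ∎

*Proof of Theorem 1(a).* Suppose that $u_0(R)\to0$ along a sequence, and apply the Lemma to stationary GS. Then (3) holds for every $t\in\mathbb Q^D$. For $A=(t+K)\cap(t'+K)$ we get
$$
c_t1_A(b_t)\chi(b_t)=\Phi(1_A\chi)=c_{t'}1_A(b_{t'})\chi(b_{t'}).
$$
Take for $\chi$ the constant $1$ and then the coordinates. Almost surely, $b_{t'}\in t+K$ implies $b_{t'}=b_t$.

So the set $\Lambda=\{b_t:t\in\mathbb Q^D\}$ meets every rational translate of $K$ in exactly one point. It is locally finite, because $K$ has interior points. The function $t\mapsto\sum_{\lambda\in\Lambda}1_K(\lambda-t)$ equals one on $\mathbb Q^D$, and it is locally constant outside the closed null set $\Lambda-\partial K$. It therefore equals one almost everywhere. This says that the translates $K-\lambda$ tile $\mathbb R^D$. ∎

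We also need M. Riesz's theorem [12]. For $1<p<\infty$, discarding the Fourier coefficients of a trigonometric polynomial outside a half-space is bounded on $L^p(\mathbb T^D)$, uniformly in the half-space. (To reduce to one variable, perturb the normal to the direction of an integer vector $v$ and consider $s\mapsto F(\theta+sv)$.)

*Proof of Theorem 1(b).* Let the sets $K-\lambda$, $\lambda\in\Lambda$, tile $\mathbb R^D$. We do not assume that $\Lambda$ is periodic. The sets $K+\lambda$ have disjoint interiors, since $(K+\lambda)\cap(K+\lambda')$ is a translate of $(K-\lambda')\cap(K-\lambda)$.

Let $\omega$ be the product of $D$ copies of a sequence satisfying (1), with $\eta\to0$ as $R\to\infty$. Its normalized Fourier transform has maximum $1+o(1)$ and $L^2$ norm one. So its energy tends to zero, and the Lemma applies to it with the window $Q=[0,1)^D$.

Choose finitely many disjoint closed cubes $Q_i\subset Q$ and vectors $y_i$ such that the cubes $y_i+Q_i$ are disjoint and lie in the interior of $K$. Their total volume is $1-\rho$, where $\rho$ can be made as small as we wish. For each $i$ and $\lambda$, copy the spins of $\omega$ from $RQ_i\cap\mathbb Z^D$ to the sites shifted by $z_{i\lambda}=\lfloor R(y_i+\lambda)\rfloor$. For large $R$ the copies do not overlap. Fill the remaining sites with independent fair signs.

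Take any sequence of windows $x=x(R)$. With $\Phi_R$ built from $\omega$, the copied spins contribute to $F_x$ the amount
$$
F'=\Big(\frac{R^D}{V}\Big)^{1/2}\sum_{i,\lambda}\mathrm e(z_{i\lambda}\cdot\theta)\,\Phi_R(1_{A_{i\lambda}}),\qquad
A_{i\lambda}=Q_i\cap\Big(K+\frac{x-z_{i\lambda}}R\Big).
$$
Only boundedly many $\lambda$ matter, so along a subsequence their offsets $(x-z_{i\lambda})/R$ converge. These offsets equal $x/R-y_i-\lambda+O(1/R)$. By the tiling property, the limits of the sets $A_{i\lambda}$ partition $\bigcup_iQ_i$ up to null sets. Replacing each set by its limit changes $\Phi_R$ by $o(1)$ in $L^2$.

By (3), at most one term of $F'$ survives in the limit, so the phases are irrelevant. Hence $|F'|$ converges in law to a variable equal to $1$ with probability $1-\rho$, and to $0$ otherwise. Each $A_{i\lambda}$ is a Boolean combination of boundedly many half-spaces. By (1) and Riesz's theorem, $F'$ is bounded in $L^8$. Therefore $\mathbb E(|F'|^2-1)^2\to\rho$ and $\mathbb E|F'|^4\to1-\rho$.

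The random signs occupy $(\rho+o(1))V$ sites of the window. Their contribution $F''$ thus satisfies $\mathbb E|F''|^4\le3\rho^2+o(1)$. With norms taken over $\theta$ and the signs,
$$
\big\||F_x|^2-1\big\|_2\le\big\||F'|^2-1\big\|_2+2\|F'\|_4\|F''\|_4+\|F''\|_4^2\le6\sqrt\rho+o(1).
$$
The sequence of windows was arbitrary, so (2) gives $\limsup_R\sup_x\mathbb E\varepsilon_x\le18\rho$. Now let $\rho\to0$. ∎

We next ask how fast the energy of the chain can vanish. Half of the $C_d$ are odd, which gives the elementary bound $u_0(R)\ge\lfloor R/2\rfloor/(R(R-1))$, of order $1/R$. Sliding the window costs much more. In each period a pulse must leave the window, and this takes at least of order $\sqrt R$ steps. The obstruction is in the spirit of the finite Balian–Low theorem [13].

**Theorem 2.** *For the chain,*
$$
\liminf_{R\to\infty}\sqrt R\,u_0(R)\ge\tfrac4{15}\big(1-2^{-1/2}\big)>0.078 .
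$$
*The same bound holds for planar spins, with energy built from $|\sum\bar\sigma_j\sigma_{j+d}|^2$. For planar spins $u_0(R)$ is of exact order $R^{-1/2}$.*

*Proof.* We may work along a sequence on which $\sqrt R\,u_0$ tends to a finite lower limit. Let $\sigma$ be a stationary GS. Fix a large integer $m$, and put $n=\lfloor R/m\rfloor$ and $\delta=m^{-1/2}$. For $0\le x\le n$ and $\xi\in\{0,\frac13,\frac23\}$ write
$$
F_x(\theta+\xi/R)=G_x(\xi)+M(\xi)+U_x(\xi).
$$
The three terms collect the sites in $[x,n)$, $[n,R)$ and $[R,R+x)$. Abbreviate $G_x=G_x(0)$ and $U_x=U_x(0)$. Summation by parts gives, for all these $x$ and $\xi$,
$$
\big|G_x(\xi)+U_x(\xi)-\mathrm e(x\xi/R)\big(G_x+\mathrm e(\xi)U_x\big)\big|\le Z:=\frac{2\pi}R\sum_{y=0}^n(|G_y|+|U_y|).
$$
By Parseval, $\|Z\|_2=O(m^{-3/2})$, so $\mathbb P(Z>\delta)=O(m^{-2})$.

By (3), the pulse $b_0$ lies in $[0,1/m)$ with probability $1/m$. In that case the limit of $|G_0|$ is $1$ and the limits of the $M(\xi)$ are $0$. So the event
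$$
|G_0|>1-\delta,\qquad\max_\xi|M(\xi)|<\delta,\qquad Z\le\delta
$$
has probability at least $1/m-O(m^{-2})-o(1)$. On this event, $|F_x(\theta+\xi/R)|$ is within $2\delta$ of $|G_x+\mathrm e(\xi)U_x|$.

For complex numbers $G,U$ with $|G|\le1$,
$$
\tfrac13\sum_\xi\big(|G+\mathrm e(\xi)U|^2-1\big)^2=(|G|^2+|U|^2-1)^2+2|G|^2|U|^2\ge w(|G|).
$$
Minimizing over $|U|$ gives $w(g)=2g^2-3g^4$ for $g^2\le\frac12$, and $w(g)=(1-g^2)^2$ otherwise. On our event, whenever $|G_x|\le1$, we therefore have
$$
\tfrac13\sum_\xi\big(|F_x(\theta+\xi/R)|^2-1\big)^2\ge w(|G_x|)-O(\delta).\tag{4}
$$
Here we used Lipschitz continuity if $|U_x|\le4$. If $|U_x|>4$, the left side exceeds one and there is nothing to prove.

As $x$ runs from $0$ to $n$, $|G_x|$ goes from above $1-\delta$ to $0$, in steps of size at most $R^{-1/2}$. It visits every interval $[k,k+1)R^{-1/2}$ contained in $[0,1-\delta]$. Sum (4) over one visit to each interval and take expectations. By (2),
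$$
2(n+1)\,u_0\ge\Big(\frac1m-O(m^{-2})-o(1)\Big)\sqrt R\,\Big(\int_0^1w-O(\delta)-o(1)\Big).
$$
Let $R\to\infty$ and then $m\to\infty$. Since $\int_0^1w=\frac8{15}(1-2^{-1/2})$, the lower bound follows. We used only $|\sigma_j|=1$.

For planar spins take the classical chirp $\sigma_j=\mathrm e(j^2/2R)$ [14]. With $k=\min(d,R-d)$, every window has
$$
|C_d|=\frac{|\sin(\pi k^2/R)|}{\sin(\pi k/R)}\le\min\Big(\frac{\pi k}2,\frac R{2k}\Big).
$$
Hence $\sum_d|C_d|^2=O(R^{3/2})$, and the energy is $O(R^{-1/2})$. ∎

We turn to the landscape around the GS. From now on $K=[0,1)^D$, so $V=R^D$. Flip each spin independently with probability $\delta$, and put $\gamma=1-2\delta$. In the expansion of $C_d^2$, each term is a constant, a product $\sigma_j\sigma_{j+2d}$, or a product of four distinct spins. The mean energy of a window after the flips is therefore
$$
\gamma^4\varepsilon_x+\tfrac12(1-\gamma^4)+(\gamma^2-\gamma^4)\zeta_x,\qquad
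\zeta_x=\frac{\sum_{d\ne0}C_{2d}(x)}{V(V-1)} .\tag{5}
$$
By Cauchy–Schwarz, $|\zeta_x|\le\sqrt{2\varepsilon_x/(V-1)}$. Differentiating at $\delta=0$ and using Theorem 1, the mean cost of one spin flip in a GS is $4-8u_0+o(1)$, which tends to $4$. Ref. [4] found about $2.8$ at $R=5$.

So the GS remain sharp minima for single flips. For domain walls, however, they have no barrier proportional to the range. In the chain, let $\sigma^y$ be $\sigma$ with all the spins $j<y$ reversed.

**Proposition 3.** *For every $\eta>0$ there is $L_\eta$ such that $\varepsilon_x(\sigma^y)\le\eta+L_\eta\,\varepsilon_x(\sigma)$ for all $R\ge2$ and all $\sigma,x,y$.*

*Proof.* Otherwise there is a sequence with $\varepsilon_0(\sigma^y)>\eta+k\,\varepsilon_0(\sigma)$, $k\to\infty$ and $y/R\to a\in[0,1]$. Up to an irrelevant choice of sign, the transform of $\sigma^y$ is $F_0-2\Pi F_0$, where $\Pi$ keeps the coefficients $j<y$. By Riesz's theorem in $L^4$ and (2), $\varepsilon_0(\sigma^y)\le\mathrm{const}\,(1+\varepsilon_0(\sigma))$. Hence $\varepsilon_0(\sigma)\to0$. Also $R\to\infty$, because $|C_{R-1}|=1$.

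By (3), $|F_0-2\Pi F_0|\to1$ in probability. By (2), $F_0$ is the sum of a function bounded by $2$ and a function that tends to zero in $L^4$. Apply Riesz's theorem in $L^8$ to the first and in $L^4$ to the second. It follows that $|F_0-2\Pi F_0|^4$ is uniformly integrable. So $\varepsilon_0(\sigma^y)\to0$, a contradiction. ∎

A wall at $y$ affects fewer than $R$ windows. Its cost, averaged over $y$, is thus at most $R(\eta+L_\eta\mathcal H/N)$. By Theorem 1 this is $o(R)$ in every GS of the chain. In the mean field case $R=N$, Proposition 3 and (1) join every GS to its opposite by a path of single flips along which the energy stays $o(N)$.

We finally discuss positive temperatures. Let $h$ be the binary entropy function, and set
$$
s_R(u)=\limsup_{N\to\infty}\frac1N\log\#\{\sigma:\mathcal H\le uN\},\qquad
\psi_R(\beta)=\lim_{N\to\infty}\frac1N\log\sum_\sigma\exp(-\beta\mathcal H).
$$

**Theorem 4.** *In every dimension there are $u_*,\kappa,c>0$ such that, for $0<u\le u_*$,*
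$$
h(u/4)\le\liminf_{R\to\infty}s_R(u)\le\limsup_{R\to\infty}s_R(u)\le\kappa\,u\log^2(1/u).
$$
*For all large $\beta$,*
$$
\log\big(1+\exp(-4\beta)\big)\le\liminf_{R\to\infty}\psi_R(\beta)\le\limsup_{R\to\infty}\psi_R(\beta)\le\exp(-c\sqrt\beta).
$$

Since $h(u/4)\sim\frac u4\log(1/u)$, the two entropy bounds differ by one logarithm. For the upper bound we show that a configuration of low energy can be predicted spin by spin, with few mistakes. The link between prediction errors and determinants goes back to Szegő [15]. Linear prediction of finitely valued sequences is used in [16] to show that they cannot form flat-top beams.

*Proof.* **Lower bounds.** Flip the spins of a GS with probability $\delta$. By (5) and Theorem 1, the mean energy per spin is at most $4\delta+o(1)$ in the Kac limit. At fixed $R$ the variance of $\mathcal H$ is $O(N)$. So for $\delta<u/4$ and large $R$, typical flip patterns give $\exp(Nh(\delta)-o(N))$ configurations with $\mathcal H\le uN$. The Gibbs variational principle gives $\liminf_R\psi_R\ge h(\delta)-4\beta\delta$, and the maximum over $\delta$ is $\log(1+\exp(-4\beta))$.

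**The predictor.** Put $\ell=\log(1/u)>4$, let $R\ge2\ell$, and set $n=\lfloor R/\ell\rfloor$. Partition the lattice into a grid of translates of $B=[0,n)\times[0,R)^{D-1}$. Read the blocks in order of increasing first coordinate, and read each block lexicographically. When we reach $B$, all spins with $j_1<0$ are known. Consider the windows
$$
W=[n-R,n)\times[0,R)^{D-1},\qquad W'=[-R,0)\times[0,R)^{D-1},
$$
with energies $\varepsilon$ and $\varepsilon'$. The configuration $\tau=\sigma1_{W'}$ is known.

Let $X=\{d\in\mathbb Z^D:n\le d_1\le R-n\}$. For $d\in X$, the correlation of $W$ is affine in the unknown spins:
$$
C_d=\sum_{k\in B}\sigma_k\tau_{k-d}+v_d ,
$$
where $v_d$ is known. Thus $V^{-1}\sum_{d\in X}C_d^2+u\sum_{k\in B}\sigma_k^2$ is a nonnegative quadratic function of the unknown spins, regarded as real variables. Its quadratic part is
$$
q_X(a)=\frac1V\sum_{d\in X}\Big(\sum_ka_k\tau_{k-d}\Big)^2+u\|a\|^2 .
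$$
Completing squares, starting from the last site, gives
$$
\sum_{j\in B}p_j(\sigma_j-\pi_j)^2\le V\varepsilon+u|B| .\tag{6}
$$
Here $\pi_j$ depends only on spins read before $j$. The pivot $p_j$ is the minimum of $q_X(a)$ over $a\in\mathbb R^B$ with $a_j=1$ and $a_k=0$ for $k<j$. We predict $\sigma_j$ by the sign of $\pi_j$, with a fixed rule for ties. A mistake implies $(\sigma_j-\pi_j)^2\ge1$.

**The pivots.** We claim that if $\varepsilon'\le1/\ell$, then for every $j\in B$
$$
p_j\ge p_*:=\big(\exp(-24)/8\big)^{2\cdot3^{D-1}}.\tag{7}
$$
Consider the form $q_Y$, with $Y=\{d:2n\le d_1\le R-2n\}$, on the larger box $\hat B=[0,2n)\times[-R,2R)^{D-1}$. Let $\hat p_i$ be its pivots, whose product is $\det q_Y$.

Let $a$ attain $p_j$. For $i\in B$, translate $a$ by $i-j$. The translate is supported in $\hat B$, equals $1$ at $i$, and vanishes before $i$. Its value under $q_Y$ is $q_{Y-(i-j)}(a)$, which is at most $p_j$ because $Y-(i-j)\subset X$. So $\hat p_i\le p_j$ for all $i\in B$. Every other pivot is at most the corresponding diagonal entry, hence at most $2$. Therefore
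$$
\det q_Y\le p_j^{|B|}\,2^{|\hat B|}.\tag{8}
$$

For a lower bound, write the matrix of $q_Y$ as $\Gamma_0-\Gamma_1+uI$. Here $\Gamma_0$ sums over all $d\in\mathbb Z^D$, and $\Gamma_1\ge0$ sums over $d\notin Y$.

The entries of $\Gamma_0$ are the correlations of $W'$ divided by $V$. So $\operatorname{tr}(\Gamma_0-I)^2\le2\varepsilon'|\hat B|$, and at most $8|\hat B|/\ell$ eigenvalues of $\Gamma_0$ are below $\frac12$.

For $i\in\hat B$, the sites $i-d$ with $d\in Y$ cover $R-4n+1$ of the $R$ layers of $W'$. So the diagonal entries of $\Gamma_1$ are at most $4/\ell$, and at most $16|\hat B|/\ell$ of its eigenvalues exceed $\frac14$.

By the min-max principle, at most $24|\hat B|/\ell$ eigenvalues of $q_Y$ are below $\frac14$. All of them are at least $u$. Thus
$$
\det q_Y\ge\big(u^{24/\ell}/4\big)^{|\hat B|}=\big(\exp(-24)/4\big)^{|\hat B|}.
$$
Since $|\hat B|=2\cdot3^{D-1}|B|$, comparison with (8) proves (7).

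**Counting.** If $\varepsilon'>1/\ell$, the block has only $|B|\le V/\ell<V\varepsilon'$ sites. Together with (6) and (7), this shows that in all cases the number of mistakes in $B$ is at most
$$
p_*^{-1}\big(V\varepsilon+V\varepsilon'+u|B|\big).
$$
Sum over the blocks and average over the $|B|$ offsets of the grid. Use $\sum_x\varepsilon_x\le\mathcal H\le uN$ and $V/|B|\le2\ell$. In the blocks whose two windows do not fit in the box, which contain $o(N)$ sites, predict $+1$. For some offset, the total number of mistakes is then at most $5p_*^{-1}u\ell N+o(N)$.

The offset and the set of mistakes determine $\sigma$. So for small $u$,
$$
s_R(u)\le h(5p_*^{-1}u\ell)\le\kappa\,u\log^2(1/u).
$$

**Free energy.** Put $u_1=\exp(-\sqrt{\beta/2\kappa})$ and take $R\ge2\log(1/u_1)$. Split the configurations according to their energy per spin.

- Those in $[0,u_1]$ contribute an exponent at most $\kappa u_1\log^2(1/u_1)=\beta u_1/2$.
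- Those in $(u/2,u]$, with $u=2^ku_1\le u_*$ and $k\ge1$, contribute at most $u\,(\kappa\log^2(1/u)-\beta/2)\le0$.
- The rest contribute at most $\log2-\beta u_*/2$, which is negative for large $\beta$.

Hence $\psi_R(\beta)\le\beta u_1/2\le\exp(-c\sqrt\beta)$. ∎

By convexity, the thermal entropy per spin $S$ lies between $\psi_R(\beta)$ and $2\psi_R(\beta/2)-\psi_R(\beta)$. In the Kac limit it is therefore positive at every low temperature, and at most $2\exp(-c\sqrt{\beta/2})$.

This also bounds the speed of relaxation. In equilibrium, a heat bath update flips a spin of conditional probability $p$ with mean probability $2p(1-p)\le h(p)$. The entropies of the spins, each conditioned on all the others, sum to at most $NS$. With unit update rate per site, the spin autocorrelation at time $t$ is thus at least $1-2St$. So in the Kac limit, in any dimension, the relaxation time is at least of order $\exp(c\sqrt{\beta/2})$.

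In summary, the frustration that survives at long range is geometric: for convex and polyhedral windows it disappears exactly when the window tiles. For cubic windows the entropy is positive at every positive energy and leaves no residue at zero energy. Several questions remain open. We have no rate for $u_0(R)\to0$ with Ising spins, because (1) gives none. Tiles with curved boundaries are not covered, and one logarithm separates the entropy bounds. Our results neither establish nor exclude a dynamical glass transition of the disordered phase.
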